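# Unique continuation for ray transforms of tensor fields on simple manifolds: analytic versus smooth metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrawal, Krishnan and Sahoo proved that a compactly supported symmetric tensor field $f$ on $\mathbb R^n$ is potential if its Saint-Venant tensor vanishes near a point and $I^*If$ vanishes to infinite order at that point. We extend this theorem, and its analogue for momentum ray transforms, to all real-analytic simple Riemannian manifolds, under weaker hypotheses. We also show that it fails, in every dimension and for every tensor order, for certain smooth simple metrics arbitrarily close to the Euclidean one.

## 1. Introduction

### 1.1 Setting

Throughout, $n\ge2$ and "analytic" means real-analytic. We call a Riemannian $n$-manifold $(M,g)$ without boundary *simple* if, for every $x$, the map $\exp_x$ is a diffeomorphism from its maximal domain onto $M$. Examples are all Cartan–Hadamard manifolds, including Euclidean and hyperbolic space, the open hemisphere, and the interiors of compact simple manifolds in the usual sense [PSU].

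We regard a symmetric $m$-tensor field as a function on $TM$ that is a homogeneous polynomial of degree $m$ on each fibre. Fields of order $-1$ are zero. The symmetrized covariant derivative $d$ is characterized by $(dv)(\dot\gamma)=\frac{d}{dt}v(\dot\gamma)$ along geodesics. The ray transform is $I_mf(\gamma)=\int f(\dot\gamma(t))\,dt$.

For $f\in C_c^\infty(M;S^m)$ and $0\le p\le m$, define an $(m-p)$-tensor field by
$$
\mathcal N^pf(w)=\int_{S_xM}\langle \xi,w\rangle^{m-p}\int t^p f(\dot\gamma_\xi(t))\,dt\,d\xi ,\qquad w\in T_xM, \tag{1}
$$
where $\gamma_\xi$ is the maximal geodesic with $\dot\gamma_\xi(0)=\xi$. Then $\mathcal N^0=N_m=I_m^*I_m$ is the normal operator, and $\mathcal N^p$ is a backprojection of the $p$-th momentum ray transform. These operators extend to compactly supported distributions (Lemma 6).

### 1.2 Previous results

In $\mathbb R^n$, let $R=R^0$ be the Saint-Venant operator, $R^k$ its generalization, and $N_m^p$ the normal operator of the $p$-th momentum ray transform, all as in [AKS].

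* Agrawal, Krishnan and Sahoo [AKS, Theorem 2.1] proved the following. If $f\in\mathcal E'(\mathbb R^n;S^m)$, $Rf=0$ near $x_0$, and $N_mf$ vanishes to infinite order at $x_0$, then $f=dv$ with $v\in\mathcal E'$.
* The cases $m=0,1$ are due to Ilmavirta and Mönkkönen [IM1, IM2]. In those cases they later allowed $P(\partial)Rf=0$ near $x_0$, for a nonzero polynomial $P$ [IM3].
* Ilmavirta, Kow and Sahoo [IKS], improving [AKS, Theorem 2.4], proved that $R^kf\equiv0$ if $R^kf=0$ near $x_0$ and $N_m^0f,\dots,N_m^kf$ vanish to infinite order at $x_0$. They assume $f\in L^1\cap L^2_{\rm loc}$ when $k\le n-1$, and $f\in L^2$ with compact support when $k\ge n$.

These results are all Euclidean and rest on the antilocality of Riesz potentials. Ilmavirta and Mönkkönen [IM1] asked when the normal operator of the geodesic ray transform on a manifold has the unique continuation property. They singled out conformally Euclidean metrics satisfying the Herglotz condition.

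For analytic metrics there are injectivity and support theorems [SU, K, KS, AM, MST]. They use the transform along geodesics tangent to the boundary of the support. They do not cover data given only on geodesics through a small ball surrounded by the support, or only by the jet of $N_mf$ at one point.

### 1.3 New results

**Theorem 1.** *Let $(M,g)$ be an analytic simple manifold, $0\le k\le m$, $x_0\in M$ and $f\in\mathcal E'(M;S^m)$. Suppose that*
$$f=F+d^{k+1}v_0\quad\text{near }x_0,$$
*where $v_0$ is a distributional field and $F$ is an analytic field on $M$, for example $F=0$. Then $\mathcal N^0f,\dots,\mathcal N^kf$ are analytic near $x_0$.*

*If they vanish to infinite order at $x_0$, or more generally if their germs at $x_0$ extend analytically to $M$, then*
$$f=d^{k+1}v\qquad\text{for some } v\in\mathcal E'(M;S^{m-k-1}).$$
*Moreover, $v$ vanishes on every component of $M\setminus\operatorname{supp}f$ that is not relatively compact.*

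In particular, if $f$ is potential near $x_0$ and $N_mf$ vanishes to infinite order there, then $f$ is potential. In $\mathbb R^n$, the condition $R^kf=0$ is locally equivalent to $f=d^{k+1}v_0$ (Lemma 10). Thus the main theorem of [AKS] is contained in the case $M=\mathbb R^n$, $k=0$, $F=0$.

Analyticity of the metric cannot be replaced by smoothness, even with much stronger data.

**Theorem 2.** *For every $n\ge2$ and $l\ge3$ there is a smooth rotationally symmetric metric on $M=\{|x|<3\}\subset\mathbb R^n$ which is simple, Euclidean for $|x|\ge1$, arbitrarily $C^l$-close to the Euclidean metric, and has the following property. There is a ball $U\ni0$ such that, for all $0\le k\le m$, some $f\in C_c^\infty(M;S^m)$ satisfies:*

1. *$f=0$ on $U$;*
2. *$\int t^pf(\dot\gamma(t))\,dt=0$ for all $p\le k$ and all maximal geodesics meeting $U$, and hence $\mathcal N^pf=0$ on $U$;*
3. *$f$ is not of the form $d^{k+1}v$ with $v\in\mathcal E'$.*

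*After a radial change of variables, the metric is conformally Euclidean and satisfies the Herglotz condition.*

So the question of [IM1] has a positive answer for analytic simple metrics and a negative answer for the class of smooth Herglotz metrics. Our method also weakens the decay and regularity assumptions of [IKS].

**Corollary 3.** *Let $0\le k\le m$, and let $f=f_1+f_2$ be an $m$-tensor field on $\mathbb R^n$ with $f_1\in\mathcal E'$ and $(1+|y|)^{k+1-n}f_2\in L^1$. If $R^kf=0$ near $x_0$ and $N_m^0f,\dots,N_m^kf$ vanish to infinite order at $x_0$, then $R^kf\equiv0$.*

The main tool is a local uniqueness theorem for systems of integral operators (Theorem 5). It is in the tradition of the antilocality theorems of Riesz [R], Masuda [Ma] and especially Liess [L], who treated complex powers of analytic elliptic differential operators. We give a direct proof, using Holmgren's convexification and duality and Nagumo's estimate from the Cauchy–Kovalevskaya theorem.

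The gauge in Lemma 7 is a radial version of the one used in [SU, KS, AM]. Lemma 8 follows the classical prolongation argument for Killing fields. Theorem 2 uses Herglotz–Wiechert inversion. A similar contrast between the analytic and smooth categories is known for weighted Radon transforms [B].

## 2. A Holmgren theorem for analytic kernels

Let $X\subset\mathbb R^n$ be open and let $p\ge0$ be an integer. A matrix-valued kernel $K(x,y)$ on $X\times X$ belongs to $\mathcal K_p$ if it is analytic off the diagonal and
$$K(y+r\theta,y)=r^{p+1-n}a(y,r,\theta) \tag{2}$$
for small $r>0$, locally uniformly in $y$. Here $a$ is required to be analytic near $X\times\{0\}\times S^{n-1}$ in $X\times\mathbb R\times S^{n-1}$. The *leading part* of $K$ is
$$K_y^0(z)=|z|^{p+1-n}a(y,0,z/|z|).$$
We write $Tf(x)=\int K(x,y)f(y)\,dy$.

**Lemma 4.** *Let $K\in\mathcal K_p$.*

(a) *$T$ extends continuously to a map $\mathcal E'(X)\to\mathcal D'(X)$, and $Tf$ is analytic wherever $f$ is.*

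(b) *If $p\ge1$, then $\partial_jT$ has kernel in $\mathcal K_{p-1}$, with leading part $\partial_{z_j}K_y^0$.*

(c) *The class $\mathcal K_p$ is preserved by analytic changes of coordinates. A change with identity differential at $y_0$ preserves the leading part there.*

*Proof.* (a) Polar coordinates about $y$ show that the transpose of $T$ maps $C_c^\infty$ continuously to $C^\infty$. This gives the extension. Off $\operatorname{supp}f$, the function $Tf$ is analytic because $K$ is analytic off the diagonal.

Suppose $f$ is analytic near the closure of a small ball $B$. Then $T(f-1_Bf)$ is analytic in $B$. For $x\in B$,
$$T(1_Bf)(x)=\int_{S^{n-1}}\int_0^{\ell(x,\theta)}r^pa(x-r\theta,r,\theta)f(x-r\theta)\,dr\,d\theta .$$
The distance $\ell(x,\theta)$ from $x$ to $\partial B$ in direction $-\theta$ is analytic on $B\times S^{n-1}$. So this term is analytic too.

(b) Differentiate (2) in polar coordinates. No term supported on the diagonal arises, since $K=O(r^{2-n})$.

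(c) For an analytic diffeomorphism $\Psi$ we have $\Psi(y+r\theta)-\Psi(y)=rW(y,r,\theta)$, with $W$ analytic and $W(y,0,\theta)=\Psi'(y)\theta\ne0$. The new polar variables are $r|W|$ and $W/|W|$, which are analytic across $r=0$. The same holds for $\Psi^{-1}$. Both claims follow. ∎

Below, the measure on $S^0$ is counting measure.

**Theorem 5.** *Let $K\in\mathcal K_0$ and $y_0\in X$. Let $\Phi$ be a real $C^2$ function near $y_0$ with $\Phi(y_0)=0$ and $\nu=\nabla\Phi(y_0)\neq0$. Assume that the matrix*
$$\sigma=\int_{S^{n-1}\cap\nu^\perp}K^0_{y_0}(\omega)\,d\omega$$
*is injective. Let $f\in\mathcal E'(X)$ be vector-valued and let $V$ be a neighbourhood of $y_0$. Suppose that on $V\cap\{\Phi<0\}$ the distribution $f$ vanishes and $Tf$ agrees with a function analytic in $V$. Then $f=0$ near $y_0$.*

We will show that averages of $K$ over hyperplanes have a logarithmic singularity. The jump of the logarithm gives a homogeneous Volterra equation for $f$, which has only the zero solution.

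*Proof.* We treat $f$ as a column vector and test functions $u$ as row vectors, with pairing $\langle u,f\rangle$. Write $y=(y',y_n)$.

**Step 0. Normalizations.** By Lemma 4(a), multiplying $f$ by a cutoff equal to $1$ near $y_0$ preserves the hypotheses, with a smaller $V$. So we may shrink $X$ and $\operatorname{supp}f$ at will.

Make a rigid motion taking $y_0$ to $0$ and $\nu$ to a positive multiple of $e_n$. Then replace $y_n$ by $y_n+C|y'|^2$ with $C$ large. We obtain
$$\operatorname{supp}f\subset\{y_n\ge|y'|^2\}, \tag{3}$$
and $Tf|_{\{x_n<0\}}$ extends analytically to a neighbourhood of $0$.

Multiply $K$ on the left by a left inverse of $\sigma$. Now $\sigma(y)=\int_{S^{n-2}}a(y,0,(\omega,0))\,d\omega$ is an analytic square matrix, invertible near $0$. Replacing $K$ by $K\sigma(y)^{-1}$ and $f$ by $\sigma(y)f$, we may assume that $\sigma(y)\equiv\mathrm{Id}$.

For $\omega\in S^{n-2}$ put
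$$A(y,\rho,q,\omega)=(1+q^2)^{\frac{1-n}2}\,a\Big(y,\rho\sqrt{1+q^2},\frac{(\omega,-q)}{\sqrt{1+q^2}}\Big).$$
By (2), for small $\rho>0$ and $t$,
$$\rho^{n-1}K(y+(\rho\omega,-t),y)=A(y,\rho,t/\rho,\omega).$$
Fix $c\in(0,1/4)$ so small that:

* (2) holds for $|y|\le c$ and $0<r\le2c$;
* $A$ extends to a bounded function, continuous in $\omega$ and holomorphic for complex $|y|,|\rho|,|q|<4c$.

**Step 1. The logarithmic singularity.** For a polynomial row vector $\phi$ on $\mathbb C^{n-1}$, define
$$L\phi(y,t)=\int_{S^{n-2}}\oint_{|q|=c}\phi\Big(y'+\frac{t\omega}q\Big)A\Big(y,\frac tq,q,\omega\Big)\frac{dq}{2\pi iq}\,d\omega . \tag{4}$$
Our normalization gives $L\phi(y,0)=\phi(y')$.

We claim that there is $\delta\in(0,c^2/2)$, independent of $\phi$, such that
$$\int_{|x'|<c}\phi(x')K((x',y_n-t),y)\,dx'=H\phi(y,t)-L\phi(y,t)\log t \tag{5}$$
for real $|y|<c/4$ and $0<t<\delta$. Here $H\phi$ and $L\phi$ are smooth in $(y,t)$ and holomorphic in $t$ on the disc $|t|<\delta$.

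Write $x'=y'+\rho\omega$ with $0<\rho<\ell(y',\omega)$. The function $\ell$ is smooth and takes values in $[3c/4,5c/4]$. Split the integral at $\rho=t/c$.

In the inner part, put $\rho=t\lambda$ and $\langle\lambda\rangle=\sqrt{1+\lambda^2}$. This part becomes
$$\int_{S^{n-2}}\int_0^{1/c}\phi(y'+t\lambda\omega)\,a\Big(y,t\langle\lambda\rangle,\frac{(\lambda\omega,-1)}{\langle\lambda\rangle}\Big)\langle\lambda\rangle^{1-n}\lambda^{n-2}\,d\lambda\,d\omega .$$
By compactness it is holomorphic in a disc $|t|<\delta$ independent of $\phi$.

For the outer part, expand
$$\phi(y'+\rho\omega)A(y,\rho,q,\omega)=\sum_{j,l\ge0}b_{jl}(y,\omega)\rho^jq^l .$$
Cauchy's inequalities give $|\partial_y^\alpha b_{jl}|\le C_{\phi,\alpha}(4c)^{-j-l}$. The outer part is the integral over $\omega$ of
$$
\sum_{j,l}b_{jl}t^l\int_{t/c}^{\ell}\rho^{j-l-1}d\rho
=\sum_{j\ne l}b_{jl}\frac{\ell^{\,j-l}t^l-c^{\,l-j}t^j}{j-l}+\big(\log(c\ell)-\log t\big)\sum_jb_{jj}t^j .
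$$
For complex $|t|<c^2/2$, both $|\ell^{\,j-l}t^l|$ and $|c^{\,l-j}t^j|$ are at most $(2c)^{j+l}$. Derivatives in $y$ add only factors polynomial in $j$ and $l$. So the two series on the right converge uniformly with all $y$-derivatives. Finally, $\int\sum_j b_{jj}t^j\,d\omega=L\phi(y,t)$ by (4). This proves (5).

**Step 2. The jump.** Cut $f$ off so that $\operatorname{supp}f\subset\{|y|<\delta/4\}$. By (3), $Tf$ is analytic on $\{x_n<0\}$ and near every point of the disc $\{|x'|\le c,\ x_n=0\}$ other than $0$. At $0$, its restriction to $\{x_n<0\}$ extends analytically by hypothesis. By compactness there is $\varepsilon_0\in(0,\delta/4)$, independent of $\phi$, such that
$$s\mapsto\int_{|x'|<c}\phi(x')\,Tf(x',s)\,dx',\qquad -\varepsilon_0<s<0,$$
extends holomorphically to $|s|<\varepsilon_0$.

With the principal branch of the logarithm, the function
$$G(s)=\big\langle L\phi(y,y_n-s)\log(y_n-s),\,f(y)\big\rangle$$
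is holomorphic on $\{|s|<\varepsilon_0\}\setminus[0,\varepsilon_0)$. By (5) and the previous paragraph, it extends holomorphically to the whole disc.

For $\psi\in C_c^\infty(-\varepsilon_0,\varepsilon_0)$ and small $\eta>0$,
$$\int\psi(s)G(s\pm i\eta)\,ds=\Big\langle\int\psi(y_n-t)\,L\phi(y,t\mp i\eta)\log(t\mp i\eta)\,dt,\ f\Big\rangle .$$
Derivatives in $y$ do not fall on the logarithm, so the test functions on the right converge in $C^\infty$ as $\eta\downarrow0$. The two limits on the left agree. Since $\log(t+i0)-\log(t-i0)=2\pi i\,1_{t<0}$, subtraction gives
$$\Big\langle\int_0^\infty\psi(y_n+\tau)\,L\phi(y,-\tau)\,d\tau,\ f\Big\rangle=0. \tag{6}$$

**Step 3. A Volterra equation.** Apply (6) with $-\psi'$ in place of $\psi$ and integrate by parts in $\tau$. For $u(y)=\phi(y')\psi(y_n)$ we obtain
$$\langle u-Qu,f\rangle=0, \tag{7}$$
where
$$Qu(y)=\int_0^\infty\!\!\int_{S^{n-2}}\oint_{|q|=c}\Big[(\omega\cdot\nabla'u)(y^*)\,A+u(y^*)\,\partial_\rho A\Big]\frac{dq}{2\pi iq^2}\,d\omega\,d\tau .$$
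Here $\nabla'$ is the gradient in $y'$, the point $y^*$ is $(y'-\tau\omega/q,\ y_n+\tau)$, and $A$ and $\partial_\rho A$ are evaluated at $(y,-\tau/q,q,\omega)$.

Let $N$ be the order of $f$, and let $0<\varepsilon<\min(\varepsilon_0,c^2/8)$. Let $\mathcal U$ consist of the row vectors $u$ on $\{y'\in\mathbb C^{n-1}:|y'|<c/2\}\times\mathbb R$ such that:

* the derivatives $\partial_n^iu$, $0\le i\le N$, are continuous, and holomorphic in $y'$;
* $u=0$ for $y_n$ outside a compact subset of $(-\varepsilon,\varepsilon)$.

The real set $Y=\{|y|<\delta/4,\ y_n>-\varepsilon/2\}$ is a neighbourhood of $\operatorname{supp}f$. For $y\in Y$ and $u\in\mathcal U$, only $\tau\le2\varepsilon$ contributes to $Qu(y)$. For these $\tau$,
$$|(y^*)'|\le\delta/4+c/4<c/2.$$
Truncate the Taylor series of $u$ in $y'$ and mollify its coefficients in $y_n$. This approximates $u$ by finite sums of products $\phi(y')\psi(y_n)$, with convergence of both $u$ and $Qu$ in $C^N(Y)$. Hence (7) holds for all $u\in\mathcal U$.

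**Step 4. Solving $u-Qu=w$.** Let $w=\phi(y')\psi(y_n)$, with $\phi$ polynomial and $\psi\in C_c^\infty(-\varepsilon,\varepsilon)$. Put
$$D(y)=c-|y'|-\frac{\varepsilon-y_n}{c},\qquad \Sigma=\{y\in\mathbb C^{n-1}\times[-\varepsilon,\varepsilon]:D(y)>0\}.$$
Since $|q|=c$, we have $D(y^*)\ge D(y)$. So the functions $u_j=Q^jw$ are defined on $\Sigma$, smooth, and holomorphic in $y'$. They vanish for $y_n\ge\max\operatorname{supp}\psi$, and we extend them by zero to $y_n>\varepsilon$.

Write $[u]=\sum_{i\le N}|\partial_n^iu|$. Leibniz's rule gives
$$[Qu](y)\le C_1\int_0^{\varepsilon-y_n}\sup_{\omega,q}\big([u]+[\omega\cdot\nabla'u]\big)(y^*)\,d\tau, \tag{8}$$
with $C_1$ depending only on $A$, $c$ and $N$. We claim that, with $C_0=\sup_\Sigma[w]$,
$$[u_j](y)\le C_0\Big(\frac{7C_1(\varepsilon-y_n)}{D(y)}\Big)^j . \tag{9}$$

This is clear for $j=0$. Assume it for $j$, and apply Cauchy's inequality on the disc of radius $D(y)/(j+2)$ in the direction $\omega$. Since $(1+\frac1{j+1})^j\le e$, $D<1$ and $1+e(j+2)\le 7(j+1)$, we get
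$$\big([u_j]+[\omega\cdot\nabla'u_j]\big)(y)\le7(j+1)\,C_0\,(7C_1)^j\,\frac{(\varepsilon-y_n)^j}{D(y)^{j+1}} .$$
Insert this in (8), use $D(y^*)\ge D(y)$, and integrate in $\tau$. The factor $j+1$ cancels, which gives (9) for $j+1$.

For $|y'|<c/2$ and $|y_n|\le\varepsilon$ we have $D>c/4$. Fix $\varepsilon$, independently of $w$, so that also $56\,C_1\varepsilon/c\le1/2$. Then $u=\sum_j u_j$ converges uniformly on that set, together with $N$ derivatives in $y_n$. It satisfies $u-Qu=w$ on $Y$.

Let $\chi(y_n)$ be smooth, equal to $1$ for $y_n\ge-\varepsilon/2$, and equal to $0$ for $y_n\le-3\varepsilon/4$. Then $\chi u\in\mathcal U$. Since $y_n^*\ge y_n$, we still have $\chi u-Q(\chi u)=w$ on $Y$. Now (7) gives
$$\langle\phi(y')\psi(y_n),f\rangle=0$$
for all polynomials $\phi$ and all $\psi\in C_c^\infty(-\varepsilon,\varepsilon)$. Polynomials are dense in $C^\infty(\mathbb R^{n-1})$ and $f$ has compact support. Therefore $f=0$ on $\{|y_n|<\varepsilon\}$. ∎

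## 3. Three geometric lemmas

In Sections 3 and 4, $(M,g)$ is analytic and simple, and $0\le k\le m$.

**Lemma 6.** (a) *The kernel of $\mathcal N^p$ is analytic off the diagonal and lies in $\mathcal K_p$ in every analytic chart. Hence $\mathcal N^p$ maps $\mathcal E'$ to $\mathcal D'$, and $\mathcal N^pf$ is analytic wherever $f$ is.*

(b) *$\mathcal N^pd^{k+1}v=0$ for $p\le k$ and $v\in\mathcal E'(M;S^{m-k-1})$.*

(c) *In a chart with $g_{ij}(0)=\delta_{ij}$, the operator $T=(\partial_n^p\mathcal N^p)_{0\le p\le k}$ has kernel in $\mathcal K_0$. Let $\sigma$ be its matrix from Theorem 5, for $y_0=0$ and $\nu=e_n$. If $\sigma h=0$, then the polynomial $h(z)$ is divisible by $z_n^{k+1}$.*

*Proof.* (a) The integrand in (1) is invariant under $(t,\xi)\mapsto(-t,-\xi)$. Restrict to $t>0$ and substitute $y=\exp_x(t\xi)$. With $Z=\exp_x^{-1}y$ and $Z'=-\exp_y^{-1}x$, this gives
$$\mathcal N^pf(w)=2\int_M\langle Z,w\rangle^{m-p}f(Z')\,|Z|^{2p-2m+1-n}J(x,y)\,d\mathrm{vol}(y). \tag{10}$$
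Here $J>0$ is the Jacobian of $\exp_x^{-1}$, so $J(x,x)=1$. By simplicity, $Z$, $Z'$ and $J$ are analytic on $M\times M$. In a chart with $x=y+r\theta$, both $Z/r$ and $Z'/r$ are analytic in $(y,r,\theta)$ and equal $-\theta$ at $r=0$. This gives (2), and Lemma 4(a) applies.

(b) Maximal geodesics leave every compact set in both directions, because $\exp_x$ is a homeomorphism. For smooth $v$, integrate by parts in $t$. The general case follows by continuity.

(c) By (10), the leading part of $\mathcal N^p$ at $0$ sends $h$ to the polynomial
$$w\mapsto2(-1)^p|z|^{2p-2m+1-n}h(z)\langle z,w\rangle^{m-p}.$$
By Lemma 4(b), the operator $\partial_n^p\mathcal N^p$ has kernel in $\mathcal K_0$, and its leading part is $\partial_{z_n}^p$ of this expression.

Write $h=\sum_jz_n^jh_j(z')$. Suppose that the least index $p$ with $h_p\ne0$ satisfies $p\le k$. Then the $p$-th component of $\sigma h$ is
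$$w\mapsto2(-1)^pp!\int_{S^{n-2}}h_p(\omega)\langle\omega,w'\rangle^{m-p}\,d\omega .$$
The powers $\langle\cdot,w'\rangle^{m-p}$ span the homogeneous polynomials of degree $m-p$, and $\overline{h_p}$ is one of these polynomials. So $\sigma h=0$ would give $\int|h_p|^2\,d\omega=0$, a contradiction. ∎

Identify $M$ with an open subset of $T_{x_0}M$ by $\exp_{x_0}$, and use polar coordinates $(r,\theta)$. By the Gauss lemma, $g=dr^2+g_r$. Identify $TM$ with $T^*M$ using $g$, and write covectors as $\zeta\,dr+\eta$ with $\eta\in T^*S^{n-1}$. Tensors are then polynomials in $(\zeta,\eta)$.

Over $M\setminus\{x_0\}$, let $E\subset S^m$ be the analytic subbundle of polynomials of degree at most $k$ in $\zeta$. A covector $\nu$, viewed as a $1$-tensor, has $\zeta$-coefficient $\nu(\partial_r)$. Therefore
$$\text{if }\nu(\partial_r)\ne0,\text{ no nonzero element of }E\text{ is divisible by }\nu^{k+1}. \tag{11}$$

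**Lemma 7 (radial gauge).** *Let $\Omega\subset M$ be open and star-shaped about $x_0$, and let $f\in\mathcal D'(\Omega;S^m)$ vanish near $x_0$. There is $v\in\mathcal D'(\Omega;S^{m-k-1})$, vanishing near $x_0$, such that $f-d^{k+1}v$ takes values in $E$.*

*Proof.* For $k=m$ there is nothing to prove, so let $k<m$. The operator $d$ is the Hamilton vector field of $\frac12(\zeta^2+g_r^{ab}\eta_a\eta_b)$. Thus $d=\zeta\partial_r+P$, where
$$P=g_r^{ab}\eta_a\partial_{\theta^b}-\tfrac12(\partial_{\theta^i}g_r^{ab})\eta_a\eta_b\,\partial_{\eta_i}-\tfrac12(\partial_rg_r^{ab})\eta_a\eta_b\,\partial_\zeta .$$
Every term of $P$ strictly raises the degree in $\eta$. Hence $d^{k+1}=\zeta^{k+1}\partial_r^{k+1}+P'$, where $P'$ also strictly raises that degree.

Write $f=\sum_j\zeta^{m-j}f_j$ and $v=\sum_j\zeta^{m-k-1-j}v_j$, with $f_j$ and $v_j$ homogeneous of degree $j$ in $\eta$. The required condition is the triangular system
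$$\partial_r^{k+1}v_j=f_j-\sum_{i<j}P_{ji}v_i,\qquad0\le j\le m-k-1,$$
where the $P_{ji}$ are differential operators.

Choose $r_0>0$ with $\{r<r_0\}\subset\Omega$ and $f=0$ there. The set $\Omega\setminus\{x_0\}$ is a union of open products $(0,b)\times W$. On each product, $\partial_r$ is bijective on the distributions vanishing for $r<r_0$. Its inverse is convolution in $r$ with the Heaviside function. By uniqueness these inverses agree on overlaps. So the system can be solved successively for $v_0,v_1,\dots$ ∎

Let $\mathcal P_{j,m}$ denote the polynomials in $(x,\xi)\in\mathbb R^n\times\mathbb R^n$ that are homogeneous of degree $j$ in $x$ and of degree $m$ in $\xi$.

**Lemma 8 (extension of potentials).** *Let $F$ be an analytic field on $M$, let $W\subset M$ be nonempty, open and connected, and let $v$ be a distributional field on $W$ with $d^{k+1}v=F$. Then $v$ extends to an analytic field $\tilde v$ on $M$, and $d^{k+1}\tilde v=F$.*

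*Proof.* It suffices to treat the equation $dv=F$, and to apply that case successively to $d^kv,\dots,dv,v$. Let $v$ have order $j-1$. Use global normal coordinates centred at a point of $W$. In these coordinates $d=d_0+\Gamma$, where $d_0=\xi\cdot\partial_x$ and $\Gamma$ is an analytic bundle map.

The map $d_0:\mathcal P_{j,j-1}\to\mathcal P_{j-1,j}$ is injective. To see this, use the Fischer inner product, in which multiplication by a variable is adjoint to differentiation in it. Then $d_0^*=x\cdot\partial_\xi$ and
$$[d_0^*,d_0]=x\cdot\partial_x-\xi\cdot\partial_\xi,$$
which is the identity on $\mathcal P_{j,j-1}$. So $\|d_0h\|^2=\|d_0^*h\|^2+\|h\|^2$ on that space.

Consequently, each $j$-th derivative of $v$ is a fixed linear combination of $(j-1)$-th derivatives of $d_0v=F-\Gamma v$. The vector $V=(\partial^\alpha v)_{|\alpha|\le j-1}$ therefore satisfies a system
$$\partial_iV=A_iV+b_i\qquad(1\le i\le n),$$
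with $A_i$ and $b_i$ analytic on all of $M$. A Sobolev bootstrap shows that $V$ is smooth.

Along each ray $t\mapsto tx$, $0\le t\le 1$, this system gives a linear ODE that depends analytically on $x$. Solve it with initial value $V(0)$ and evaluate at $t=1$. The result is analytic on $M$ and equals $V$ near $0$.

Thus, near each point of $W$, the field $v$ agrees with a globally analytic field. Since $W$ is connected, a single such field $\tilde v$ agrees with $v$ on all of $W$. Finally, $d\tilde v=F$ by analytic continuation. ∎

## 4. Proof of Theorem 1

**Proposition 9.** *Let $\Omega\subset M$ be open and star-shaped about $x_0$, and let $F$ be an analytic field on $\Omega$. Let $f\in\mathcal E'(M;S^m)$ equal $F+d^{k+1}v_0$ near $x_0$. Then the fields $\mathcal N^pf$, $p\le k$, are analytic near $x_0$. If their germs extend to analytic fields $u_p$ on $\Omega$, then $f=F+d^{k+1}v$ on $\Omega$ for some $v\in\mathcal D'(\Omega;S^{m-k-1})$.*

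*Proof.* Subtract $d^{k+1}(\chi_0v_0)$ from $f$, where $\chi_0$ is a cutoff equal to $1$ near $x_0$. By Lemma 6(b), this does not change $\mathcal N^pf$. So we may assume that $f=F$ near $x_0$, and Lemma 6(a) gives the first claim.

By Lemma 7 there is $v$ such that
$$h=f-F-d^{k+1}v\in\mathcal D'(\Omega;S^m)$$
vanishes near $x_0$ and takes values in $E$. We show that $h=0$.

For $\chi\in C_c^\infty(\Omega)$, the compactly supported field $f-\chi h-d^{k+1}(\chi v)$ equals $F$ in the interior of $\{\chi=1\}$. By Lemma 6(a) and (b),
$$\mathcal N^pf-\mathcal N^p(\chi h)\ \text{ is analytic in the interior of }\{\chi=1\}. \tag{12}$$
In particular, $\mathcal N^pf$ is analytic on $\Omega\setminus\operatorname{supp}h$.

Suppose that $r_1\theta_1\in\operatorname{supp}h$. On $T_{x_0}M$ put
$$\Phi(r\theta)=r\,(1+\Lambda|\theta-\theta_1|^2).$$
As $\Lambda\to\infty$, the compact sets $\{\Phi\le r_1\}$ decrease to the segment from $0$ to $r_1\theta_1$. Fix $\Lambda>0$ so large that $\{\Phi\le r_1\}\subset\Omega$.

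Then $\Phi$ attains its minimum $b\in(0,r_1]$ over $\operatorname{supp}h$ at some point $y_0$. The open set $\{\Phi<b\}$ is connected, contains $x_0$, and misses $\operatorname{supp}h$. Hence $h=0$ and $\mathcal N^pf=u_p$ on this set.

Put $\nu=d\Phi(y_0)$, so that $\nu(\partial_r)>0$. Choose a small analytic chart centred at $y_0$, with $g_{ij}(0)=\delta_{ij}$ and $\nu$ a positive multiple of $dx_n$. Take $\chi$ supported in the chart and equal to $1$ near $y_0$. Restrict the operator $T$ of Lemma 6(c) to sections of $E$, using an analytic frame.

By Lemma 6(c) and (11), the matrix $\sigma$ of this restricted operator is injective. By (12), the restriction of $T(\chi h)$ to $\{\Phi<b\}$ extends analytically across $y_0$. Theorem 5, applied with $\Phi-b$, gives $h=0$ near $y_0$. This is a contradiction. ∎

*Proof of Theorem 1.* An analytic germ that vanishes to infinite order is zero, and so extends to $M$. Proposition 9 with $\Omega=M$ gives $f=F+d^{k+1}v_1$ on $M$.

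If $k=m$, then $f=F$ is analytic with compact support in the connected noncompact manifold $M$. So $f=0$.

Let $k<m$. The manifold $M$ is diffeomorphic to a star-shaped open set, hence to $\mathbb R^n$. As $n\ge2$, there is a compact set containing $\operatorname{supp}f$ whose complement $W$ is connected. On $W$ we have $d^{k+1}v_1=-F$. By Lemma 8, $v_1|_W$ extends to an analytic field $\tilde v$ on $M$ with $d^{k+1}\tilde v=-F$. Then $v=v_1-\tilde v$ has compact support and $d^{k+1}v=f$.

By Lemma 8, $v$ is analytic on each component of $M\setminus\operatorname{supp}f$. If the component is not relatively compact, then $v$ vanishes on an open part of it, and hence on all of it. ∎

## 5. The Euclidean case

In $\mathbb R^n$ we have $d=\xi\cdot\partial_x$. Put $\mathcal J_{ab}=\partial_{x_a}\partial_{\xi_b}-\partial_{x_b}\partial_{\xi_a}$. Up to a nonzero constant, the tensor $R^kf$ of [AKS] is the collection of all products of $m-k$ operators $\mathcal J_{ab}$ applied to $f(x,\xi)$.

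We need the following local form of the Saint-Venant compatibility theorem (compare [Sh]). We include a proof for completeness.

**Lemma 10.** *A distributional $m$-tensor field $f$ on a ball satisfies $R^kf=0$ if and only if $f=d^{k+1}v$ there for some distributional field $v$.*

*Proof.* The case $k=m$ is trivial, so let $k<m$. Each $\mathcal J_{ab}$ commutes with $d$ and lowers the degree in $\xi$ by one. Hence $R^kd^{k+1}=0$.

For the converse we use the Ehrenpreis–Malgrange–Palamodov theorem [P]. It states that, on a convex open set, a constant coefficient system $P(\partial)v=f$ is solvable in $\mathcal D'$ if $q(\partial)f=0$ for every polynomial row $q$ with $qP=0$.

For $P=d^{k+1}$ we may take $q$ homogeneous, say of degree $j$. Then $q$ is a linear functional on $\mathcal P_{j,m}$ that vanishes on the image of $d^{k+1}$. It suffices to show that this image contains $\ker R^k\cap\mathcal P_{j,m}$, because then $q=q'R^k$ for some polynomial row $q'$.

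Both the kernel and the image are $GL_n$-invariant. By Pieri's rule, $\mathcal P_{j,m}$ is a direct sum of pairwise inequivalent irreducible modules, generated by
$$w_b=\Delta^bx_1^{j-b}\xi_1^{m-b},\qquad\Delta=x_1\xi_2-x_2\xi_1,\qquad0\le b\le\min(j,m).$$
Direct differentiation gives
$$\mathcal J_{12}(\Delta^bx_1^\alpha\xi_1^\beta)=b(b+\alpha+\beta+1)\,\Delta^{b-1}x_1^\alpha\xi_1^\beta .$$
So $R^kw_b\ne0$ for $b\ge m-k$. For $b<m-k$, the identity $d\Delta=0$ shows that $w_b$ is a multiple of $d^{k+1}(\Delta^bx_1^{j-b+k+1}\xi_1^{m-b-k-1})$. This proves the inclusion. ∎

*Proof of Corollary 3.* By [AKS, Lemma 4.3], for $f\in C_c^\infty$,
$$\mathcal N^pf=\sum_{i=0}^p\frac{(-1)^{p-i}}{i!}\binom pi\,j_x^{\,p-i}\operatorname{div}^iN_m^if, \tag{13}$$
where $j_x$ is contraction with $x$.

For $p\le k$ and bounded $x$, the kernels of $\mathcal N^p$ and $N_m^p$ are $O(|x-y|^{1-n}(1+|y|)^k)$. So these operators map the weighted $L^1$ space of the corollary continuously to $L^1_{\rm loc}$. They are also continuous on $\mathcal E'$. By density, (13) holds for our $f$. Thus $\mathcal N^pf$ vanishes to infinite order at $x_0$ for $p\le k$. By Lemma 10, $f=d^{k+1}v_0$ near $x_0$.

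Let $\Omega=B(x_0,\rho)$. Take $\chi\in C_c^\infty$ equal to $1$ near $\overline{B(x_0,2\rho)}\cup\operatorname{supp}f_1$. For $|y-x_0|\ge2\rho$, the kernel in (10) is holomorphic in $x$ on $\{\operatorname{Re}x\in\Omega,\ |\operatorname{Im}x|<\rho/2\}$. It is bounded there by $C(1+|y|)^{p+1-n}$. So $\mathcal N^p((1-\chi)f)$ is analytic on $\Omega$.

The germ of $\mathcal N^p(\chi f)$ at $x_0$ is analytic by Proposition 9. It has the same Taylor series as $-\mathcal N^p((1-\chi)f)$, so it extends analytically to $\Omega$. Proposition 9 now gives $f=d^{k+1}v$ on $\Omega$, and hence $R^kf=0$ there. Since $\rho$ is arbitrary, $R^kf\equiv0$. ∎

## 6. Proof of Theorem 2

We first choose the function, and then design the metric so that the function integrates to zero along all geodesics passing near the origin. Write $r=|x|$.

**The function.** Distinct powers of $r$ are linearly independent on $(1,2)$. So there is a real $\varphi\in C_c^\infty(1,2)$ with
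$$\int\varphi\,dr=1,\qquad\int\varphi(r)\,r^{-1-2j}\,dr=0\quad(0\le j\le l+1).$$
Put
$$f_0(x)=\varphi(r)\frac{x_1}r,\qquad S(u)=\int\frac{\varphi(r)}{\sqrt{r^2-u}}\,dr,\qquad B_0(u)=\frac{\arctan(\sqrt u\,S(u))}{\sqrt u}.$$
Both $S$ and $B_0=S-uS^3/3+\cdots$ are analytic near $u=0$ and are $O(u^{l+2})$.

**The metric.** Fix $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For small $\lambda\in(0,1/2)$ and $u\ge0$, set
$$B(u)=\chi(u/\lambda)B_0(u),\qquad\kappa(u)=-\frac4\pi\int_0^\infty B'(u+z^2)\,dz .$$
Then $\|B\|_{C^{l+1}}=O(\lambda)$. Hence $\kappa$ is smooth on $[0,\infty)$, vanishes for $u\ge2\lambda$, and satisfies $\|\kappa\|_{C^l}=O(\lambda)$. Polar coordinates in a quadrant give
$$\int_0^\infty\kappa(u+z^2)\,dz=B(u). \tag{14}$$

With $b(r)=1+r^2\kappa(r^2)$, define
$$g=b(r)^2dr^2+r^2g_{S^{n-1}}=|dx|^2+\big(2\kappa(r^2)+r^2\kappa(r^2)^2\big)(x\cdot dx)^2 .$$
This metric is smooth, is Euclidean for $r\ge1$, and tends to the Euclidean metric in $C^l$ as $\lambda\to0$. Simplicity of a compact ball is an open condition on the metric (see [SU, PSU]). So $M=\{r<3\}$ is simple for small $\lambda$. Let $U=\{r<\sqrt\lambda\}$.

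**Geodesics meeting $U$.** A unit speed geodesic lies in a plane through $0$. If its angular momentum is $\mu>0$, then
$$b^2\dot r^2+\mu^2/r^2=1,$$
so its least radius is $\mu$. Its two halves are $r(e\cos\Theta\pm e'\sin\Theta)$, where $e,e'$ are Euclidean orthonormal vectors. For $\mu<1\le r$, formula (14) gives
$$\Theta=\int_\mu^r\frac{\mu\,b(s)\,ds}{s\sqrt{s^2-\mu^2}}=\arccos\frac\mu r+\beta,\qquad\beta=\mu B(\mu^2).$$
Let $e^{(1)}$ be the first coordinate of $e$. Since $b=1$ on $\operatorname{supp}\varphi$,
$$I_0f_0(\gamma)=2e^{(1)}\int\varphi(r)\cos\Theta\,\frac{r\,dr}{\sqrt{r^2-\mu^2}}=2e^{(1)}\big(\mu S(\mu^2)\cos\beta-\sin\beta\big).$$
If $\gamma$ meets $U$, then $\mu^2<\lambda$, and so $\tan\beta=\mu S(\mu^2)$. Hence $I_0f_0(\gamma)=0$. The same holds for $\mu=0$, because $f_0$ is odd.

**Other geodesics.** For $1<\mu<2$, the line $\gamma_\mu(t)=(\mu,t,0,\dots,0)$ is a geodesic, and
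$$I_0f_0(\gamma_\mu)=2\mu\int_\mu^\infty\frac{\varphi(r)\,dr}{\sqrt{r^2-\mu^2}} .$$
This is nonzero for some $\mu$, by injectivity of the Abel transform.

**Tensors.** The form $\alpha=x_1dx_2-x_2dx_1$ is $g$-dual to a Killing field. So $\alpha(\dot\gamma)$ is constant along each geodesic, and it equals $\mu$ along $\gamma_\mu$. The field $\tilde f=f_0\,\alpha^{m-k}$ therefore satisfies
$$I_{m-k}\tilde f(\gamma)=\alpha(\dot\gamma)^{m-k}I_0f_0(\gamma).$$
This vanishes on all geodesics meeting $U$, but not identically.

Put $f=d^k\tilde f$. It vanishes on $U$. Integration by parts shows that $\int t^pf(\dot\gamma)\,dt$ is zero for $p<k$ and equals $(-1)^kk!\,I_{m-k}\tilde f(\gamma)$ for $p=k$. This proves assertions 1 and 2. It also gives
$$\mathcal N^kf=(-1)^kk!\,I_{m-k}^*I_{m-k}\tilde f\not\equiv0 .$$
The extension of $\mathcal N^k$ to $\mathcal E'$ and Lemma 6(b) require only a smooth metric. So $f$ cannot equal $d^{k+1}v$ with $v\in\mathcal E'$. This proves assertion 3.

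**The Herglotz condition.** Put $\varrho=r\exp\big(-\frac12\int_{r^2}^\infty\kappa(u)\,du\big)$. Then $x\mapsto(\varrho/r)x$ is a diffeomorphism of $M$, and $d\varrho/\varrho=b\,dr/r$. Hence
$$g=\mathsf c^{-2}\big(d\varrho^2+\varrho^2g_{S^{n-1}}\big),\qquad \mathsf c=\varrho/r .$$
Finally, $\frac{d}{d\varrho}(\varrho/\mathsf c)=\frac{dr}{d\varrho}>0$, which is the Herglotz condition. ∎
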